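\documentclass[aps,prd,amssymb,amsmath,nofootinbib]{revtex4}
\begin{document}

\title{Existence and Size of the Minimum Time Uncertainty\\
in a Gravity's Rainbow Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the rainbow spacetimes built from doubly special relativity
(DSR), the physical time becomes an operator when the background
time parametrizes the evolution. Gal\'an and Mena Marug\'an gave
sufficient conditions for its uncertainty not to vanish in this
perturbative quantization. We determine the infimum of that
uncertainty over all states, within a universal factor of 8, for
every smooth DSR theory, every mass, and every instant. The answer
is expressed through a Riccati equation, and the infimum is positive
if and only if a distinguished combination of its solutions grows at
least linearly with the pseudo energy. For the standard models we
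find the exact value. In the Magueijo-Smolin theory with length
scale $\lambda$ and pseudo mass $\mu$, it is
$(\lambda/2)[1+2(1+\lambda\mu)^2]^{1/2}$ at all times. For
Einstein-Rosen waves it is $2\sqrt{T}+\sqrt6+o(1)$ at large
background times $T$. In Amelino-Camelia's DSR1 theory it is zero,
even if the background time is read in a single measurement. Thus,
an arbitrarily fine time resolution does not require a
non-perturbative quantization.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system can serve as a clock only if its energy is
uncertain. The quantitative form of this statement is the fourth
Heisenberg relation, which bounds the time resolution by the inverse
of twice the root-mean-square (rms) deviation of the energy
\cite{MT}. Gravity opposes the obvious way of improving the clock,
because fluctuations of the energy change the normalization of the
physical time. The competition between these two effects is widely
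expected to produce a minimum time uncertainty \cite{Garay}.

Barbero, Mena Marug\'an, and Villase\~nor \cite{BMV} examined this
expectation in models where the physical time $t$ is a background
time $T$ multiplied by a function $V$ of the energy. Einstein-Rosen
(ER) waves are of this kind. Gal\'an and Mena Marug\'an \cite{GM}
extended the analysis to doubly special relativity (DSR)
\cite{AC,MS}, realized in position space through a canonical version
of gravity's rainbow \cite{rainbow}. The physical time then acquires
a second term, which does not commute with the energy. In these
works a quantization is called perturbative if its evolution
parameter is $T$, and non-perturbative if it is $t$. The conclusion
of Ref.~\cite{GM} is that the perturbative uncertainty cannot vanish
if $V$ has a non-zero derivative, or if $V$ is positive and grows at
least linearly. Non-perturbatively, on the contrary, the resolution
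is unlimited whenever the physical energy is unbounded, the main
example being the DSR1 theory. The method was later applied to
lengths \cite{GM2}, where a growth of the Salecker-Wigner type
\cite{SW} was found in a first order approximation, and to black
holes \cite{GGM}.

These results leave open when a minimum uncertainty exists and how
large it is. The conditions are only sufficient, and the explicit
bounds rest on truncated expansions or on special states. Moreover,
an uncertainty that is positive in each state may have zero infimum,
as it does in ordinary quantum mechanics. For a single deformed
commutator, the analogous question about a minimum length was
answered by Mas{\l}owski, Nowicki, and Tkachuk \cite{MNT} (see also
Ref.~\cite{ACFMS}). Their criterion does not decide the present
problem. We will see that the non-commuting term alone never has a
minimum uncertainty, so that any bound must come from its interplay
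with $V$ and with the measurement of $T$.

In this work we solve the problem for the whole class of smooth DSR
theories, with no assumption about the sign, monotonicity, or growth
of the coefficients. Let $\delta$ be the infimum of the perturbative
uncertainty. Our main results are the estimate
$\Gamma\leq\delta\leq8\Gamma$, in which $\Gamma$ is computed from a
Riccati equation and a finite-dimensional minimization, and a
necessary and sufficient condition for $\delta>0$. They are stated
in Eqs.~(\ref{main}) and (\ref{crit}). We also calculate $\delta$
exactly for the standard models. It vanishes for DSR1, although for
massless particles this theory satisfies the monotonicity hypothesis
of Ref.~\cite{GM}.

Section II recalls the formalism and defines $\delta$. In Sec.~III
we reduce its calculation to a problem for a real function and
derive the necessary local estimates. Section IV contains the main
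results, the exact values, and a discussion of single measurements
of $T$. We compare with the non-perturbative quantization in Sec.~V
and conclude in Sec.~VI. We use Planck units throughout.

\section{DSR and the physical time operator}

A rotationally invariant DSR theory is specified by two functions,
$E=g(\epsilon,\pi)$ and $p=f(\epsilon,\pi)$. They give the physical
energy and the norm of the physical momentum in terms of the pseudo
energy $\epsilon$ and the norm $\pi$ of the pseudo momentum
\cite{JV}. We call the theory smooth if, in a neighborhood of the
mass shell, $f$ and $g$ are of class $C^2$, $f(\epsilon,0)=0$, and
$J=\partial_\epsilon g\,\partial_\pi f-\partial_\pi
g\,\partial_\epsilon f$ does not vanish.

As in Ref.~\cite{GM}, the system is free, with background
Hamiltonian $\epsilon=H_0(\pi)$. We take $H_0$ of class $C^2$ and
unbounded, with $H_0(0)=\mu\geq0$ and $dH_0/d\pi>0$ for $\pi>0$. At
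$\pi=0$, its first or its second derivative is assumed positive.
These are the massless and massive cases of Ref.~\cite{GM}. In the
examples, $H_0=(\mu^2+\pi^2)^{1/2}$. We write $\xi=\epsilon-\mu$.

The time conjugate to the physical energy is \cite{GM}
\begin{equation}\label{AB}
t=AT+BQ_T,\qquad
A=\frac{\partial_\pi f}{J}
=\left.\frac{\partial\epsilon}{\partial E}\right|_p,\qquad
B=\frac{\partial_\epsilon f}{J}
=-\left.\frac{\partial\pi}{\partial E}\right|_p,
\end{equation}
where $Q_T=Q_0+T\,dH_0/d\pi$ is the background position along the
direction of motion. On the mass shell we define two functions of
$\epsilon$,
\begin{equation}\label{Vb}
b=B\,\frac{dH_0}{d\pi},\qquad V=A+b,
\end{equation}
and set $V_0=V(\mu)$. Once the radial measure is absorbed in the
wave function, $\widehat Q_0=i\partial_\pi$. Symmetrizing its product
with $B$ and passing unitarily to the measure $d\epsilon$, we obtain
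\begin{equation}
\widehat t=VT+\widehat W,\qquad \widehat W=iD,\qquad
D=b\,\partial_\epsilon+\frac{b'}{2}.
\end{equation}
A prime denotes the derivative with respect to $\epsilon$.

The wave functions $\psi(\epsilon)$ take values in an auxiliary
Hilbert space, on which these operators act trivially. This space
accounts for directions and spin, and also for mixed states by
purification. We work with normalized Lipschitz functions of compact
support in $(\mu,\infty)$. Completing this domain in the joint graph
norm of $\epsilon$, $V$, and $\widehat W$ does not change the infimum
defined below.

Only the following properties of $V$ and $b$ will be needed.

(i) Both are continuous on $[\mu,\infty)$, $b$ is $C^1$ on
$(\mu,\infty)$, and $b=O(\xi)$ as $\xi\to0$.

(ii) They have no common zero.

Every smooth theory has these properties. Indeed,
$f(\epsilon,0)=0$ implies $B=O(\pi)$, and $\pi\,dH_0/d\pi=O(\xi)$
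both in the massless and in the massive case. This gives (i). At a
zero of $b$ we have $B=0$, and then $V=A\neq0$ because $J\neq0$.
This gives (ii).

Suppose that the measurement of $T$ yields a distribution with mean
$\overline T$ and rms deviation $\Delta T$. The uncertainty in the
physical time derived in Ref.~\cite{GM} is
\begin{equation}\label{unc}
(\Delta t)^2=[\Delta(V\overline T+W)]^2
+\langle V^2\rangle(\Delta T)^2,\qquad
\Delta T\geq\frac1{2\Delta H_0}.
\end{equation}
The best state-independent bound that follows from it is
$\Delta t\geq\delta(\overline T)$, where
\begin{equation}\label{delta}
\delta(\overline T)^2=\inf_\psi\left\{[\Delta(V\overline T+W)]^2
+\frac{\langle V^2\rangle}{4(\Delta H_0)^2}\right\}.
\end{equation}
We say that there is a minimum time uncertainty if $\delta>0$,
whether or not the infimum is attained. Note that the bound on
$\Delta T$ is optimal for the characteristic times used in
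Ref.~\cite{GM}: in a pure state, it is saturated by the observable
$i[\,|\psi\rangle\langle\psi|,\widehat H_0]$. A more restrictive
measurement procedure is considered in Subsec.~IV.D.

\section{Reduction to a real variational problem}

\subsection{Elimination of the phase}

Let $Z\subset[\mu,\infty)$ be the set of zeros of $b$, which
contains $\mu$, and let $1_Z$ be its indicator function. For a real
function $\chi$ and a number $\sigma>0$, define
\begin{equation}
{\cal E}_\sigma[\chi]=\|D\chi\|^2+\frac{\|V\chi\|^2}{4\sigma^2}.
\end{equation}
Call $\sigma_\chi$ the rms deviation of $\epsilon$ for the
probability density $\chi^2$. We first show that
\begin{equation}\label{real}
\delta(\overline T)^2=\inf_{\chi,c}\left\{
{\cal E}_{\sigma_\chi}[\chi]
+\int_Z(V\overline T-c)^2\chi^2\,d\epsilon\right\},
\end{equation}
where $\chi$ runs over the non-negative scalar states and $c$ over
the real numbers.

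The variance in Eq.~(\ref{delta}) is the minimum over $c$ of
$\|(V\overline T-c+iD)\psi\|^2$. Let $\chi=|\psi|$ be the pointwise
norm of $\psi$, which has the same energy distribution. The
pointwise inner product of $\psi$ with $(V\overline T-c+iD)\psi$ has
imaginary part $\chi D\chi$. Besides, $D\chi=0$ almost everywhere on
the set where $\chi=0$. Hence
$|(V\overline T-c+iD)\psi|\geq|D\chi|$ almost everywhere. On $Z$ we
have $b=b'=0$ except at isolated points, so that there
$D\psi=0$ and $D\chi=0$ almost everywhere. Therefore
\begin{equation}\label{diam}
\|(V\overline T-c+iD)\psi\|^2\geq\|D\chi\|^2
+\int_Z(V\overline T-c)^2\chi^2\,d\epsilon .
\end{equation}
Conversely, given $\chi$ and $c$, take
\begin{equation}\label{phase}
\psi=e^{i\theta}\chi,\qquad
\theta'=\frac{(V\overline T-c)\,b}{b^2+\eta^2},\qquad\eta>0 .
\end{equation}
The left-hand side of Eq.~(\ref{diam}) becomes
$\|D\chi\|^2+\|(V\overline T-c)\chi\,\eta^2/(b^2+\eta^2)\|^2$. By
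dominated convergence, it tends to the right-hand side as
$\eta\to0$. This proves Eq.~(\ref{real}).

Rescaling $c$, we see that $\delta$ is a non-decreasing function of
$|\overline T|$. Moreover, {\it if $b\neq0$ almost everywhere, then
$\delta$ does not depend on $\overline T$.} The spreading caused by
$V\overline T$ can then be compensated at any prescribed instant by
the phase of the initial state.

We will need to combine states. Given real states $\chi_j$ and
weights $w_j\geq0$ with unit sum, put
$\chi=(\sum_jw_j\chi_j^2)^{1/2}$. Since
$\chi D\chi=\sum_jw_j\chi_jD\chi_j$, the Schwarz inequality gives
\begin{equation}\label{mix}
\|D\chi\|^2\leq\sum_jw_j\|D\chi_j\|^2 .
\end{equation}

\subsection{A Riccati equation}

The complement of $Z$ is a union of disjoint open intervals. On each
such interval $I$ we introduce
\begin{equation}
dy=\frac{d\epsilon}{|b|},\qquad\phi=|b|^{1/2}\chi,\qquad
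\nu=\frac{V^2}{4\sigma^2},
\end{equation}
and denote $d/dy$ by a dot. Then $\chi^2d\epsilon=\phi^2dy$, and the
contribution of $I$ to ${\cal E}_\sigma$ is
$\int(\dot\phi^2+\nu\phi^2)dy$. By property (i), an end of $I$ that
belongs to $Z$ lies at infinite $y$. In particular, this is always
true of the left end. Only the end $\epsilon=\infty$ can lie at
finite $y$.

For a point of $I$ with coordinate $y_0$, define
\begin{equation}\label{upm}
u_\pm(y_0)=\inf_h\int_{\pm(y-y_0)>0}(\dot h^2+\nu h^2)\,dy .
\end{equation}
Here $h$ is Lipschitz, equals one at $y_0$, and vanishes near the
corresponding end of $I$. These two non-negative functions satisfy
\begin{equation}\label{ric}
\dot u_\pm=|b|\,u_\pm'=\pm(u_\pm^2-\nu).
\end{equation}
To see this for $u_+$, let $h_a$ be the solution of
$\ddot h=\nu h$ with $h_a(a)=0$ and $\dot h_a(a)=-1$. It is positive
and decreasing for $y<a$. Among the functions that vanish beyond
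$a$, the minimizer in Eq.~(\ref{upm}) is $h_a/h_a(y_0)$, and the
minimum is $u_a(y_0)$, with $u_a=-\dot h_a/h_a$. The function $u_a$
obeys $\dot u_a=u_a^2-\nu$ and decreases to $u_+$ as $a$ approaches
the right end. We can thus take the limit in the integrated form of
the equation. The argument for $u_-$ is symmetric.

The function that controls the time uncertainty is
\begin{equation}\label{u}
u_\sigma(\epsilon)=
\begin{cases}
(u_++u_-)/2, & \epsilon\notin Z,\\
|V|/(2\sigma), & \epsilon\in Z .
\end{cases}
\end{equation}
By Eq.~(\ref{upm}), it is non-increasing in $\sigma$. We write $u_1$
for its value at $\sigma=1$.

\subsection{Local estimates}

We now establish four facts.

a) {\it For every real state,}
\begin{equation}\label{hardy}
{\cal E}_\sigma[\chi]\geq\int u_\sigma^2\chi^2\,d\epsilon .
\end{equation}
The contributions of $Z$ to the two sides are equal. On an interval
$I$ this is a known Hardy inequality, because $1/(2u_\sigma)$ is the
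diagonal Green function of $-d^2/dy^2+\nu$ \cite{DH,DFP}. For
completeness, put $r=(u_+-u_-)/2$. Equation (\ref{ric}) gives
$\nu+\dot r-r^2=u_\sigma^2$, and hence
\begin{equation}
\int(\dot\phi^2+\nu\phi^2-u_\sigma^2\phi^2)\,dy
=\int(\dot\phi+r\phi)^2dy\geq0
\end{equation}
if $\phi$ has compact support. In general, the support of $\phi$ can
reach only ends at infinite $y$. Since $\phi$ and $\dot\phi$ are
square integrable and $\nu$ is bounded on that support, a cutoff and
Fatou's lemma complete the proof.

b) {\it Given $\epsilon_0\in I$ and $\eta>0$, there is a state
supported in $I$, on whichever side of $\epsilon_0$ we choose, with}
\begin{equation}\label{test}
{\cal E}_\sigma[\chi]\leq64\,u_\sigma(\epsilon_0)^2+\eta .
\end{equation}
Consider the right side. Take $h=h_a/h_a(y_0)$, and let
$\phi=\min(h,1-h)$ on $[y_0,a]$ and $\phi=0$ elsewhere. Since
$|\dot\phi|=|\dot h|$ and $\phi\leq h$, we have
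$\int(\dot\phi^2+\nu\phi^2)dy\leq u_a(y_0)$. On the other hand,
\begin{equation}
\frac14=\int_0^1\min(h,1-h)\,dh=\int\phi\,|\dot h|\,dy
\leq\|\phi\|\,u_a(y_0)^{1/2}.
\end{equation}
After normalization, ${\cal E}_\sigma\leq16\,u_a(y_0)^2$. It remains
to use $u_a\to u_+\leq2u_\sigma$. The left side is treated in the
same way.

c) {\it Given $\epsilon_0\in Z$ and $\eta>0$, there is a state
supported in $(\epsilon_0,\epsilon_0+\eta)$ with
$\|D\chi\|^2\leq\eta$.} If $b$ vanishes throughout that interval,
any state will do. Otherwise the interval contains a neighborhood,
within some $I$, of the left end of $I$. This is a half-line in $y$,
and a sufficiently broad function $\phi$ on it has the required
property. In particular, the choice $\epsilon_0=\mu$ shows that
$\inf\Delta W=0$ in every smooth theory.

d) {\it Consider the segment $S$ of $y$-length $\ell$ that starts at
$y_0$ in the direction $\pm$. If it is contained in $I$, then}
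\begin{equation}\label{seg}
u_\pm(y_0)\geq\frac14\min\left\{\frac1\ell,\int_S\nu\,dy\right\}.
\end{equation}
{\it If it is not, then $u_\pm(y_0)\geq1/(4\ell)$.} In fact, a trial
function that falls to $1/2$ within a distance $\ell$ has
$\int\dot h^2dy\geq1/(4\ell)$. Otherwise $S$ is contained in $I$ and
$h^2\geq1/4$ on it.

\section{Minimum time uncertainty: Perturbative case}

Consider the probability distributions concentrated on at most three
energies $\epsilon_j\geq\mu$, with weights $w_j$ and rms deviation
$\sigma>0$. Define
\begin{equation}\label{Gamma}
\Gamma(\overline T)^2=\inf_{\epsilon_j,w_j,c}\;
\sum_jw_jG_{\sigma,c}(\epsilon_j),\qquad
G_{\sigma,c}=u_\sigma^2+1_Z\,(V\overline T-c)^2 .
\end{equation}
We will prove that, {\it for every smooth DSR theory and every
$\overline T$,}
\begin{equation}\label{main}
\Gamma(\overline T)\leq\delta(\overline T)\leq8\,\Gamma(\overline T),
\end{equation}
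{\it with $\delta=\Gamma$ if $b\equiv0$, and}
\begin{equation}\label{crit}
\delta(\overline T)>0\quad\Longleftrightarrow\quad
\liminf_{\epsilon\to\infty}\frac{u_1(\epsilon)}{\epsilon}>0 .
\end{equation}
In particular, a minimum uncertainty exists either at all instants
or at none. Two-sided estimates in terms of Green functions are
familiar for linear Sturm-Liouville problems (see, e.g.,
Ref.~\cite{CS}). Here the potential depends on the state through
$\sigma_\chi$, and it is the freedom to choose a side in estimate b)
that will keep this dependence under control.

\subsection{Proof of the two-sided estimate}

By Eq.~(\ref{hardy}), the expression in braces in Eq.~(\ref{real})
is at least the average of $G_{\sigma,c}$ with density $\chi^2$, for
$\sigma=\sigma_\chi$. Richter's theorem \cite{Richter} states that
the integrals of $n$ integrable functions with respect to a positive
measure are reproduced by a positive measure with at most $n$ atoms.
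We apply it to $1$, $\epsilon$, $\epsilon^2$, and $G_{\sigma,c}$. If
four atoms appear, their weights can be displaced along a line
without changing the first three integrals. We move in a direction
in which the fourth does not increase, until one weight vanishes.
The result is admissible in Eq.~(\ref{Gamma}) and has the same
$\sigma$. Thus $\delta\geq\Gamma$.

For the upper bound, fix $\epsilon_j$, $w_j$, and $c$. Call $m$ the
mean of this distribution, and let $0<\eta<\sigma$. If
$\epsilon_j\notin Z$, choose $\chi_j$ as in b), supported to the
right of $\epsilon_j$ if $\epsilon_j\geq m$ and to the left
otherwise. If $\epsilon_j\in Z$, choose it as in c). In both cases,
using the continuity of $V$ in the second,
\begin{equation}\label{each}
{\cal E}_\sigma[\chi_j]+\int_Z(V\overline T-c)^2\chi_j^2\,d\epsilon
\leq64\,G_{\sigma,c}(\epsilon_j)+o(1)\qquad(\eta\to0).
\end{equation}
Let $m_j$ be the mean energy of $\chi_j$. By construction, either
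$(\epsilon_j-m)(m_j-\epsilon_j)\geq0$ or
$|m_j-\epsilon_j|\leq\eta$. Put $\chi^2=\sum_jw_j\chi_j^2$. The
Schwarz inequality for the covariance of $\epsilon_j$ and $\epsilon$
in the joint distribution $w_j\chi_j^2(\epsilon)$ gives
\begin{equation}
\sigma\,\sigma_\chi\geq\sum_jw_j(\epsilon_j-m)\,m_j
=\sigma^2+\sum_jw_j(\epsilon_j-m)(m_j-\epsilon_j)
\geq\sigma^2-\eta\sigma .
\end{equation}
Hence $\sigma_\chi\geq\sigma-\eta$, and Eq.~(\ref{mix}) yields
\begin{equation}
{\cal E}_{\sigma_\chi}[\chi]\leq\frac{\sigma^2}{(\sigma-\eta)^2}
\sum_jw_j\,{\cal E}_\sigma[\chi_j].
\end{equation}
We insert this and Eq.~(\ref{each}) in Eq.~(\ref{real}) and let
$\eta\to0$. It follows that $\delta^2\leq64\,\Gamma^2$. At points of
$Z$ the factor 64 in Eq.~(\ref{each}) can be replaced by one, so
that $\delta=\Gamma$ when $b\equiv0$.

\subsection{Proof of the criterion and explicit form}

We first check that $u_1$ is bounded away from zero on any interval
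$[\mu,L]$. By (ii), $\max(|V|,|b|)\geq\eta$ there for some $\eta>0$.
On $Z$ this gives $u_1\geq\eta/2$. At any other point we apply d)
toward the left, with $\ell=1+(L-\mu)/\eta$. The part of the segment
where $|b|\geq\eta$ has $y$-length at most $(L-\mu)/\eta$. Therefore
$\int_S\nu\,dy\geq\eta^2/4$, and Eq.~(\ref{seg}) provides a uniform
positive bound.

Suppose now that the lower limit in Eq.~(\ref{crit}) is positive.
Then
\begin{equation}
\kappa=\inf_{\epsilon\geq\mu}\frac{u_1(\epsilon)}{\sqrt{1+\xi^2}}>0 .
\end{equation}
Since $\langle\xi^2\rangle\geq\sigma_\chi^2$, inequality
(\ref{hardy}) implies
\begin{equation}
{\cal E}_{\sigma_\chi}[\chi]\geq
\frac{{\cal E}_1[\chi]}{1+\sigma_\chi^2}\geq
\kappa^2\,\frac{1+\langle\xi^2\rangle}{1+\sigma_\chi^2}\geq\kappa^2 .
\end{equation}
Thus $\delta(\overline T)\geq\kappa$ for all $\overline T$.

Conversely, suppose that $u_1(\epsilon_n)/\epsilon_n\to0$ along a
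sequence $\epsilon_n\to\infty$. Fix $\sigma\geq1$. Give weight $w_n$
to $\epsilon_n$ and $1-w_n$ to $\mu$, with
$w_n\sim\sigma^2/\epsilon_n^2$ chosen so that the rms deviation is
$\sigma$. Take $c=V_0\overline T$. Since $u_\sigma\leq u_1$, and
$|V|=2u_1$ on $Z$,
\begin{equation}
\Gamma^2\leq\frac{V_0^2}{4\sigma^2}+w_n\left\{u_1(\epsilon_n)^2
+\overline T^{\,2}\big[2u_1(\epsilon_n)+|V_0|\big]^2\right\}.
\end{equation}
Letting first $n\to\infty$ and then $\sigma\to\infty$, we get
$\Gamma=0$, and hence $\delta=0$. This proves Eq.~(\ref{crit}).

In most cases there is no need to solve the Riccati equation.
Consider the function
\begin{equation}\label{R}
R(\epsilon)=\frac{|V|}{\epsilon}+\frac{|b|}{\epsilon^2}.
\end{equation}
{\it If $\liminf_{\epsilon\to\infty}R>0$ there is a minimum time
uncertainty, and if $R\to0$ there is none.}

In the first case, $\max(|V|/\epsilon,|b|/\epsilon^2)\geq\eta>0$ at
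large energies. At a large $\epsilon_0\in Z$ we then have
$u_1\geq\eta\epsilon_0/2$. If $\epsilon_0\notin Z$, we apply d)
toward the right with $\ell=2/(\eta\epsilon_0)$. The part of the
segment where $|b|\geq\eta\epsilon^2$ has $y$-length at most
$1/(\eta\epsilon_0)$, and $\nu\geq\eta^2\epsilon_0^2/4$ on the rest.
Whether or not the segment is contained in $I$, we obtain
$u_+\geq\eta\epsilon_0/16$.

In the second case, given $\eta>0$, we have $R\leq\eta$ on
$[L/2,2L]$ for all large $L$. If this interval contains a point of
$Z$, then $u_1/\epsilon\leq\eta/2$ at that point. If not, both ends
lie at a $y$-distance at least $\ell=1/(2\eta L)$ from $L$, and
$\nu\leq\eta^2L^2$ between them. A linear trial function in
Eq.~(\ref{upm}) gives $u_\pm\leq1/\ell+\eta^2L^2\ell/3\leq3\eta L$
at $\epsilon=L$. So the lower limit in Eq.~(\ref{crit}) is zero.

For instance, if $|V|$ and $|b|$ are of order $\epsilon^{\gamma_1}$
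and $\epsilon^{\gamma_2}$ at high energies, then
\begin{equation}\label{power}
\delta>0\quad\Longleftrightarrow\quad
\gamma_1\geq1\ \ {\rm or}\ \ \gamma_2\geq2 .
\end{equation}
When $b\equiv0$, Eq.~(\ref{crit}) shows that the linear growth of
$V$, proposed as a sufficient condition in Refs.~\cite{GM,GM2}, is
also necessary. In general it is not necessary, since a quadratic
growth of $b$ has the same effect.

\subsection{Exact values}

1) {\it The Magueijo-Smolin theory.} We treat a larger class of
theories with the borderline growth in Eq.~(\ref{power}). Suppose
that, for some $\alpha\geq0$ and $\beta>0$,
\begin{equation}\label{class}
V^2\geq V_0^2+\alpha^2\xi^2,\qquad|b|\geq\beta\xi^2,\qquad
\lim_{\xi\to\infty}\frac{|V|}{\xi}=\alpha,\qquad
\lim_{\xi\to\infty}\frac{|b|}{\xi^2}=\beta .
\end{equation}
We claim that, at every instant,
\begin{equation}\label{exact}
\delta^2=\frac{\alpha^2}4+\frac{\beta|V_0|}2 .
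\end{equation}

Here $Z=\{\mu\}$ and $b$ has a definite sign. An integration by
parts gives
$2\int(\epsilon-\langle\epsilon\rangle)\chi D\chi\,d\epsilon
=-\langle b\rangle$. Hence
$2\sigma_\chi\|D\chi\|\geq\langle|b|\rangle\geq\beta\sigma_\chi^2$,
and
\begin{equation}\label{lower}
{\cal E}_{\sigma_\chi}[\chi]\geq\frac{\beta^2\sigma_\chi^2}4
+\frac{V_0^2}{4\sigma_\chi^2}+\frac{\alpha^2}4
\geq\frac{\alpha^2}4+\frac{\beta|V_0|}2 .
\end{equation}

To approach this value, introduce
$s=\int_\epsilon^\infty d\tilde\epsilon/|b(\tilde\epsilon)|$, which
satisfies $\beta\xi s\to1$ at high energies. The constant in the
classical Hardy inequality,
$\int(d\phi/ds)^2ds\geq\int\phi^2ds/(4s^2)$, is optimal for
functions of compact support in $(0,\infty)$. By scale invariance,
the support can be taken arbitrarily close to $s=0$. We thus obtain
states $\chi_n$, with supports escaping to infinite energy, such
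that
\begin{equation}
M_n=\|\xi\chi_n\|^2\to\infty,\qquad
\frac{\|D\chi_n\|^2}{M_n}\to\frac{\beta^2}4,\qquad
\frac{\|V\chi_n\|^2}{M_n}\to\alpha^2 .
\end{equation}
Set $\sigma^2=|V_0|/\beta$. Give $\chi_n$ the weight $\sigma^2/M_n$,
and give the remaining weight to a state of type c) at $\mu$, with
$\eta\to0$. In the combined state,
$\langle\xi\rangle\leq\sigma^2M_n^{-1/2}+o(1)\to0$ and
$\langle\xi^2\rangle\to\sigma^2$. Moreover,
$\langle V^2\rangle\to V_0^2+\alpha^2\sigma^2$, while
$\|D\chi\|^2\leq\beta^2\sigma^2/4+o(1)$ by Eq.~(\ref{mix}). Both
inequalities in Eq.~(\ref{lower}) are saturated in the limit, which
proves Eq.~(\ref{exact}).

The Magueijo-Smolin theory \cite{MS,JV} has
$g=\epsilon/(1+\lambda\epsilon)$ and $f=\pi/(1+\lambda\epsilon)$,
with $\lambda>0$. Then $A=(1+\lambda\epsilon)^2$ and
$B=-\lambda\pi(1+\lambda\epsilon)$, so that
\begin{equation}
V=(1+\lambda\epsilon)\left(1+\frac{\lambda\mu^2}\epsilon\right),
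\qquad
b=-\lambda(1+\lambda\epsilon)\frac{\epsilon^2-\mu^2}{\epsilon}.
\end{equation}
We have $V_0=(1+\lambda\mu)^2$, $V-V_0=\lambda\xi^2/\epsilon$, and
$V+V_0\geq\lambda\epsilon$. In addition,
$|b|\geq\lambda^2(\epsilon^2-\mu^2)\geq\lambda^2\xi^2$. Conditions
(\ref{class}) therefore hold with $\alpha=\lambda$ and
$\beta=\lambda^2$, and
\begin{equation}\label{MSvalue}
\delta=\frac\lambda2\sqrt{1+2(1+\lambda\mu)^2}.
\end{equation}
For massless particles, $\delta=\sqrt3\,\lambda/2$.

2) {\it The DSR1 theory.} In the form given by Judes and Visser
\cite{JV}, the theory of Ref.~\cite{AC} is defined by
\begin{equation}
C\equiv1+\frac{\lambda^2}2(\epsilon^2-\pi^2)
=\cosh\lambda E-\frac{\lambda^2}2p^2e^{\lambda E},\qquad
\pi=\sqrt{\frac2{1+C}}\;p\,e^{\lambda E},
\end{equation}
with $e^{\lambda E}=C+\lambda\epsilon\sqrt{(1+C)/2}$. At fixed $p$,
$\partial_EC=\lambda(C-e^{-\lambda E})$. Equations (\ref{AB}) and
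(\ref{Vb}) give $V=\partial_E(\epsilon^2-\pi^2)/(2\epsilon)$ and
$b=-(\pi/\epsilon)\partial_E\pi$, that is,
\begin{equation}\label{dsr1}
V=\frac{C-e^{-\lambda E}}{\lambda\epsilon},\qquad
b=-\lambda\,\frac{\epsilon^2-\mu^2}{\epsilon}\;
\frac{2+C+e^{-\lambda E}}{2(1+C)} .
\end{equation}
On the mass shell $C$ is constant, so that $V=O(1/\epsilon)$ and
$b=O(\epsilon)$. Hence $R\to0$, and {\it $\delta=0$ for every mass
and at every instant.} For $\mu=0$ one has $V=1/(1+\lambda\epsilon)$,
which is positive and has a nowhere vanishing derivative. The
monotonicity hypothesis of Ref.~\cite{GM} therefore does not imply a
minimum time uncertainty.

3) {\it Einstein-Rosen waves.} In units of the effective
three-dimensional Newton constant, $\mu=0$, $b\equiv0$, and
$V=e^{4\epsilon}$ \cite{BMV}. Only the energy distribution matters.
By the argument of Subsec.~IV.A, $\delta^2$ is the infimum of
\begin{equation}
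F=\overline T^{\,2}(\Delta V)^2+\frac{\langle V^2\rangle}{4\sigma^2}
\end{equation}
over all probability measures on $[0,\infty)$ with finite
$\langle V^2\rangle$ and rms deviation $\sigma>0$.

Along a minimizing sequence, $\sigma^2\geq1/(4F)$ and
$\langle e^{8\epsilon}\rangle\leq4F\langle\epsilon^2\rangle$. The
second inequality keeps $\langle e^{8\epsilon}\rangle$ bounded. A
subsequence then converges weakly, together with the averages of
$\epsilon$, $\epsilon^2$, and $V$, while $\langle V^2\rangle$ cannot
increase in the limit. So a minimizer exists. Its support contains
the origin, because a downward translation by $a$ multiplies $F$ by
$e^{-8a}$.

The first variation of $F$ shows that this support consists of
global minima on $[0,\infty)$ of a function
$\Phi=a_1e^{8\epsilon}-a_2e^{4\epsilon}-a_3(\epsilon-m)^2$, with
constant coefficients and $a_1>0$. The third derivative of $\Phi$
has at most one zero, which is simple. By Rolle's theorem,
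$\Phi-\min\Phi$ has at most four zeros, counted with multiplicity.
The origin is one of them, and each interior minimum counts twice.
The support thus contains exactly one more point, $\epsilon=z/4$.
Calling $w$ its weight, we conclude that
\begin{equation}\label{ER}
\delta^2=\min_{z>0,\;0<w<1}\left\{
\overline T^{\,2}w(1-w)(e^z-1)^2
+\frac4{z^2}\left(\frac1w+\frac{e^{2z}}{1-w}\right)\right\}.
\end{equation}

At $\overline T=0$, minimization over $w$ leaves
$\delta=2\min_z(1+e^z)/z$. This equals $2e^{z_0}\simeq7.18$, where
$(z_0-1)e^{z_0}=1$. The first order bound of Ref.~\cite{BMV},
$(\Delta t)^2\geq4+4\overline T$, gives 2 at this instant.

For large $\overline T>0$, put $v=\overline Tw(1-w)z^2/2$. The
choice $w=1/4$, $v=1$ in Eq.~(\ref{ER}) gives
$\delta^2\leq4\overline T+4(6\overline T)^{1/2}+O(1)$. On the other
hand, $(e^z-1)^2\geq z^2(1+z)$, $e^{2z}\geq1+2z$, and
$(1+2w)^2\geq12w(1-w)$. Therefore
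\begin{equation}
F\geq2\overline T\left[v+\frac1v+z\left(v+\frac{2w}v\right)\right]
\geq2\overline T\left(v+\frac1v\right)
+4(6\overline Tv)^{1/2}\min\left(v,\frac1v\right).
\end{equation}
Comparison with the upper bound forces $v\to1$ at the minimum, and
we arrive at
\begin{equation}
\delta(\overline T)=2\,\overline T^{\,1/2}+\sqrt6+o(1).
\end{equation}
The leading term found at first order in Ref.~\cite{BMV} is thus
correct, and optimal, in the full model.

\subsection{Single measurements of the background time}

Our lower bounds hold for any determination of $T$ that respects the
fourth Heisenberg relation. The upper bounds assume that this
relation is saturated, and some of them use states with a very small
weight at a very high energy. We now show that the absence of a
minimum uncertainty in DSR1 does not depend on these features.

Suppose that $T$ is read in a single measurement, described by a
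positive operator-valued measure that is covariant under the
evolution. For any such measurement there is a family of isometries
${\cal I}(\epsilon)$, defined on the auxiliary space, such that the
probability density of the outcome is the squared norm of the
Fourier transform of ${\cal I}\psi$, translated by the elapsed time
\cite{Holevo,Werner}. Every measurable family of isometries is
allowed. Plancherel's theorem and the pointwise argument used for
Eq.~(\ref{diam}) give
\begin{equation}\label{single}
\Delta T\geq\|\chi'\|\geq\frac1{2\sigma_\chi}.
\end{equation}
The first inequality is an equality if $\psi=e^{i\theta}\chi$ and
${\cal I}=e^{-i\theta}$, and the reading is then unbiased. Let
$\delta_{\rm s}\geq\delta$ be the infimum of $\Delta t$ in
Eq.~(\ref{unc}) over states and measurements of this kind.

{\it If $b\neq0$ almost everywhere, $V=o(\epsilon)$, and $b'$ has a
finite limit $k$ at infinity, then $\delta_{\rm s}=0$.} To prove it,
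take a smooth normalized function $\zeta\geq0$ supported in $(0,1)$,
with derivative $\zeta_1$, and set
\begin{equation}\label{packet}
\chi(\epsilon)=\frac1{\sqrt{\ell\epsilon}}\;
\zeta\!\left(\frac{\ln(\epsilon/L)}{\ell}\right).
\end{equation}
Then $\|\epsilon\chi'+\chi/2\|=\|\zeta_1\|/\ell$, and
\begin{equation}
D\chi=\frac b\epsilon\left(\epsilon\chi'+\frac\chi2\right)
+\frac12\left(b'-\frac b\epsilon\right)\chi .
\end{equation}
Let $L\to\infty$ with $\ell$ fixed. Since $b/\epsilon\to k$, we get
$\|D\chi\|\to|k|\,\|\zeta_1\|/\ell$. Besides, $\|\chi'\|=O(1/L)$ and
$\|V\chi\|=o(L)$, so that $\langle V^2\rangle(\Delta T)^2\to0$. With
the phase (\ref{phase}), the uncertainty can therefore be brought
below any number larger than $|k|\,\|\zeta_1\|/\ell$. The claim
follows because $\ell$ is arbitrary.

These hypotheses hold for DSR1, by Eq.~(\ref{dsr1}). In that theory
$V\to0$, so that $\overline T\|V\chi\|\to0$ and no phase is needed.
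The real packets (\ref{packet}), with the fixed measurement
${\cal I}=1$, make $\Delta t$ arbitrarily small throughout any
bounded interval of background time.

In the opposite direction, {\it if $V$ has no zeros and
$s_L=\int_L^\infty d\epsilon/|b|$ is finite for some $L>\mu$, then
$\delta_{\rm s}>0$.} Indeed, $\phi$ vanishes near the end
$\epsilon=\infty$ and $\chi$ vanishes near $\mu$, so the Schwarz
inequality gives
\begin{equation}
\int_L^\infty\chi^2d\epsilon\leq\frac{s_L^2}2\|D\chi\|^2,\qquad
\int_\mu^L\chi^2d\epsilon\leq\frac{(L-\mu)^2}2\|\chi'\|^2 .
\end{equation}
One of the two integrals is at least $1/2$. If it is the first,
$\Delta t\geq1/s_L$ by Eq.~(\ref{diam}). If it is the second,
Eq.~(\ref{single}) yields
$\Delta t\geq\min_{[\mu,L]}|V|/[\sqrt2(L-\mu)]$.

Consider again the power laws of Eq.~(\ref{power}). Assume that $V$
has no zeros, that $b\neq0$ almost everywhere, and that
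$b\sim{\rm const}\times\epsilon^{\gamma_2}$ can be differentiated
once. The two statements above, together with
$\delta_{\rm s}\geq\delta$, show that $\delta_{\rm s}>0$ if and only
if $\gamma_1\geq1$ or $\gamma_2>1$. In this family, the existence of
a minimum uncertainty depends on the measurement procedure exactly
when $\gamma_1<1$ and $1<\gamma_2<2$.

\section{Minimum time uncertainty: Non-perturbative case}

If the evolution is generated by the physical Hamiltonian
$H=g(H_0,\pi)$, the restriction found in Ref.~\cite{GM} is
$\Delta t\,\Delta H\geq1/2$. The supremum of $\Delta H$ is half the
width of the spectrum. The counterpart of $\delta$ is therefore
\begin{equation}
\delta_{\rm np}=\frac1{\sup E-\inf E},
\end{equation}
with the extrema taken on the mass shell. We can now compare the two
quantizations on the same footing. All four possibilities occur.

In DSR1, $\delta=\delta_{\rm np}=0$. In the Magueijo-Smolin theory
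both are positive, with $\delta_{\rm np}=\lambda(1+\lambda\mu)$.
Equation (\ref{MSvalue}) then gives
$1/\sqrt2<\delta/\delta_{\rm np}\leq\sqrt3/2$, so the perturbative
bound is the smaller one for every mass.

For the remaining cases, take $f=f(\pi)$ and $g=g(\epsilon)$ with
$g'>0$. Then $b\equiv0$ and $V=1/g'$. By Eq.~(\ref{crit}),
$\delta>0$ if and only if $\epsilon g'$ is bounded, whereas
$\delta_{\rm np}>0$ if and only if $g'$ is integrable. The choice
$g=\lambda^{-1}\ln(1+\lambda\epsilon)$ has $\delta>0$ and
$\delta_{\rm np}=0$. An integrable $g'$ with a sequence of narrow
peaks of unit height has $\delta=0$ and $\delta_{\rm np}>0$.

This family includes the models of Ref.~\cite{BMV}. Within it,
$\delta>0$ forces $g=O(\ln\epsilon)$. A minimum uncertainty that is
present perturbatively and absent non-perturbatively thus requires a
physical energy that diverges, but at most logarithmically.

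\section{Summary and discussion}

We have determined when the perturbative quantization of
Ref.~\cite{GM} has a minimum time uncertainty, and we have found its
size within a factor of 8 in every smooth DSR theory. Its existence
is equivalent to a growth of $u_1$ that is at least linear. Whenever
$|V|/\epsilon+|b|/\epsilon^2$ has a finite or infinite limit, the
condition is simply that this limit be non-zero. For the
Magueijo-Smolin theory, DSR1, and ER waves we have obtained the
exact value.

These results are compatible with the observation \cite{BMV,GM} that
no individual state has zero uncertainty, but they change its
interpretation. The unlimited resolution of the non-perturbative
DSR1 theory is also reached only along sequences of states. In that
same sense, the resolution of the perturbative DSR1 theory is
unlimited.

They also delimit the Salecker-Wigner behavior discussed in
Refs.~\cite{BMV,GM2}. For the operator $\widehat t$, a lower bound
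that grows without limit in $\overline T$ can hold for all states
only if $b$ vanishes on a set of positive measure, as it does for ER
waves. The lapse measured from the initial physical time, also
considered in Ref.~\cite{GM2}, is obtained by dropping $\widehat W$.
Provided that $V$ has no zeros, it is covered by our results with
$b$ set to zero and $V$ unchanged.

Our analysis is restricted to free systems and takes
Eq.~(\ref{unc}) as the definition of the uncertainty. It allows
states of arbitrarily high pseudo energy, as the formalism does, and
an additional cutoff would change the variational problem. Finally,
the lower bound in Eq.~(\ref{main}) is attained, but we do not claim
that the factor 8 in the upper bound is optimal.

\begin{thebibliography}{99}

\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) {\bf 9}, 249
(1945).

\bibitem{Garay} L.J. Garay, Int. J. Mod. Phys. A {\bf 10}, 145
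(1995).

\bibitem{BMV} J.F. Barbero G., G.A. Mena Marug\'an, and E.J.S.
Villase\~nor, Phys. Rev. D {\bf 69}, 044017 (2004), gr-qc/0311073.

\bibitem{GM} P. Gal\'an and G.A. Mena Marug\'an, Phys. Rev. D
{\bf 70}, 124003 (2004), gr-qc/0411089.

\bibitem{AC} G. Amelino-Camelia, Int. J. Mod. Phys. D {\bf 11}, 35
(2002).

\bibitem{MS} J. Magueijo and L. Smolin, Phys. Rev. Lett. {\bf 88},
190403 (2002).

\bibitem{rainbow} J. Magueijo and L. Smolin, Class. Quantum Grav.
{\bf 21}, 1725 (2004).

\bibitem{GM2} P. Gal\'an and G.A. Mena Marug\'an, Phys. Rev. D
{\bf 72}, 044019 (2005), gr-qc/0507098.

\bibitem{SW} H. Salecker and E.P. Wigner, Phys. Rev. {\bf 109}, 571
(1958).

\bibitem{GGM} P. Gal\'an, L.J. Garay, and G.A. Mena Marug\'an, Phys.
Rev. D {\bf 76}, 044014 (2007), arXiv:0707.4362.

\bibitem{MNT} T. Mas{\l}owski, A. Nowicki, and V.M. Tkachuk, J.
Phys. A {\bf 45}, 075309 (2012), arXiv:1201.5545.

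\bibitem{ACFMS} K. Abdelkhalek, W. Chemissany, L. Fiedler, G.
Mangano, and R. Schwonnek, Phys. Rev. D {\bf 94}, 123505 (2016),
arXiv:1607.00081.

\bibitem{JV} S. Judes and M. Visser, Phys. Rev. D {\bf 68}, 045001
(2003), gr-qc/0205067.

\bibitem{DH} E.B. Davies and E.M. Harrell, J. Differential Equations
{\bf 66}, 165 (1987).

\bibitem{DFP} B. Devyver, M. Fraas, and Y. Pinchover, J. Funct.
Anal. {\bf 266}, 4422 (2014), arXiv:1208.2342.

\bibitem{CS} N. Chernyavskaya and L. Shuster, Proc. Amer. Math. Soc.
{\bf 127}, 1413 (1999).

\bibitem{Richter} H. Richter, Bl. Dtsch. Ges. Versicherungsmath.
{\bf 3}, 147 (1957).

\bibitem{Holevo} A.S. Holevo, {\it Probabilistic and Statistical
Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).

\bibitem{Werner} R. Werner, J. Math. Phys. {\bf 27}, 793 (1986).

\end{thebibliography}
\end{document}
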